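\documentclass[11pt,letterpaper]{amsart}
\usepackage[left=3cm,right=3cm,top=2.4cm,bottom=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,bm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbf R}
\newcommand{\X}{\bm X}
\newcommand{\cff}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
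\newcommand{\N}{\mathcal N}
\newcommand{\cz}{\mathcal Z}
\newcommand{\w}{\mathsf w}
\newcommand{\tr}{\mathsf t}
\newcommand{\Tay}{\mathsf T}
\newcommand{\kk}{\mathfrak k}
\newcommand{\dd}{\mathfrak d}
\newcommand{\rr}{\mathfrak r}
\newcommand{\les}{\lesssim}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\law}{Law}

\begin{document}
\title[Common noise of arbitrary roughness]{McKean--Vlasov equations with common noise of arbitrary roughness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60H10, 60L20}
\keywords{McKean--Vlasov equation; Common noise; Branched rough paths.}

\begin{abstract}
We prove well-posedness of McKean--Vlasov equations with progressively measurable coefficients whose common noise is an $\alpha$-H\"older rough path, for every $\alpha\in(0,\frac12]$. The rough vector field may have the critical regularity $1/\alpha$, and the Lipschitz drift and diffusion coefficients may be unbounded. Counterexamples show that our exponents of regularity, growth and integrability are all optimal. In particular, the Lipschitz condition of It\^o's theory does not by itself give uniqueness.
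\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This article concerns the McKean--Vlasov equation
\begin{equation}\label{eq:MV}
\left\{\begin{aligned}
&dY_t=b_t(Y_t,\mu_t)\,dt+\sigma_t(Y_t,\mu_t)\,dB_t+f_t(Y_t,\mu_t)\,d\X_t,\\
&\mu_t=\law(Y_t),\qquad Y_0=\xi,
\end{aligned}\right.
\end{equation}
in a Euclidean space $W$. The Brownian motion $B$ is the idiosyncratic noise. The common noise $\X$ is a deterministic $\alpha$-H\"older rough path, not necessarily geometric. All coefficients may be random. We prove the following result, which is stated in full in Section \ref{sec:main}.

\begin{theorem*}
Let $\alpha\in(0,\frac12]$. Let $f$ be bounded and of class $\C^\gamma$, and let $b,\sigma$ be Lipschitz, with $|b|+|\sigma|^2$ of growth order at most $r$. Suppose that
\[
\gamma\ge\frac1\alpha,\qquad r\le\frac2{2-\alpha},\qquad
\E\exp\big(c|\xi|^{r(1-\alpha)}\big)<\infty\quad\text{for some }c>0,
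\]
and that $\sigma$ is bounded if $\gamma=2$. Then \eqref{eq:MV} has a unique strong solution (Theorem \ref{thm:wp}), which is a H\"older continuous function of the data (Theorem \ref{thm:stab}). For every $\alpha$, uniqueness can fail as soon as one of the exponents $\frac1\alpha$, $\frac2{2-\alpha}$, $r(1-\alpha)$ is relaxed (Theorem \ref{thm:sharp}).
\end{theorem*}

For the It\^o theory of \eqref{eq:MV}, without common noise or with a Brownian one, see \cite{Szn91,CD18}. Mean field equations driven by random rough paths are treated in \cite{CL15,BCD20}, and higher order expansions for them in \cite{DS22}. Rough common noise with $f$ linear in $\mu$ appears in \cite{CN21}. The closest result to ours is due to Friz, Hocquet and L\^e \cite{FHL25}, and builds on their theory of rough stochastic differential equations \cite{FHL21}. They prove well-posedness when
\[
\alpha>\tfrac13,\qquad\gamma>\tfrac1\alpha,\qquad r=0.
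\]
Later work on rough common noise deals with Fokker--Planck equations \cite{BFS25} and with mean field games, for bounded coefficients \cite{BHYY26} or affine dynamics \cite{FGHT26}. It remains in the range $\alpha>\frac13$.

Our theorem contains the existence and uniqueness theorem of \cite{FHL25} (Example \ref{ex:FHL}) and goes beyond it in three respects. The first is that the roughness is arbitrary. We do not use a flow transformation as in \cite{CDFO13}, which would cost additional derivatives of $f$. For $\alpha\le\frac13$, well-posedness in the present generality appears to be new even without interaction.

The second is that the endpoint $\gamma=1/\alpha$ is included. For deterministic equations this endpoint goes back to Davie \cite{Dav08}, see also \cite[Chapter 10]{FV10}. For stochastic equations without interaction and with $\alpha>\frac13$, uniqueness at the endpoint is in \cite[Section 4.3]{FHL21}.

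The third concerns growth. Without interaction, Huber \cite{Hub26} constructs weak solutions for coefficients of linear growth. It is natural to expect that \eqref{eq:MV} is well posed for all Lipschitz $b,\sigma$ when $\xi$ has enough moments, as it is for $f=0$. This is false, even for $\sigma=0$, a smooth bounded $f$ which does not depend on $\mu$, and an initial law with all moments. The reason is a resonance. A particle for which $|b|+|\sigma|^2$ has size $\Lambda$ moves a unit distance in time $1/\Lambda$. On each such time interval the rough term can stretch distances by a factor $1+\Lambda^{-\alpha}$. The effective Lipschitz constant is therefore $\Lambda^{1-\alpha}$, and unbounded Lipschitz constants can destroy uniqueness for mean field equations, as Scheutzow discovered \cite{Sch87}. Our hypotheses are those which give $\Lambda^{1-\alpha}$ an exponential moment.

The proof follows Davie's method of discrete approximation, with the dyadic decomposition of L\^e's stochastic sewing lemma \cite{Le20} and the mixed norms of \cite{FHL21}. Differentiation in the measure argument is understood along subspaces, as in \cite{FHL25}. Two further ingredients make the extension possible. We regard a controlled path as a polynomial on the group where $\X$ takes its values and compose pointwise on that group, so that random fluctuations never have to be expanded beyond second order. We also measure remainders by a gauge for which the a priori estimate is linear in $|b|+|\sigma|^2$. Moments of order $\log(1/\tau)$, where $\tau$ is the mesh, then control the unbounded coefficients, in the spirit of Yudovich's uniqueness argument \cite{Yud63}.

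Some questions are left open. We keep $f$ bounded, and we do not treat unbounded $\sigma$ at the single point $(\alpha,\gamma)=(\frac12,2)$. The dependence on $(f,\X)$ is shown to be H\"older; the Lipschitz estimate which \cite{FHL25} gives in its own range is extended only with respect to $(\xi,b,\sigma)$.

\medskip
{\bf Outline of the paper.} Section \ref{sec:not} fixes notation. Section \ref{sec:main} contains the assumptions and the main results. Section \ref{sec:lions} provides the calculus for Lions lifts, and Section \ref{sec:comp} the two composition lemmas. Well-posedness and stability are proved in Section \ref{sec:proofs}. The counterexamples are constructed in Section \ref{sec:counter}.

\section{Notation and preliminaries}\label{sec:not}

\subsection{Frequently used notation}
We work on $[0,T]$, on a stochastic basis $(\Omega,\mathcal G,\{\cff_t\},\P)$ which satisfies the usual conditions and carries a finite-dimensional $\{\cff_t\}$-Brownian motion $B$. Real numbers
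\[
q\ge0,\qquad p\ge1\vee q,\qquad m\ge2\vee p
\]
are fixed, and $L_0$ is the space of all random variables. Constants $C$ and those implied by $\les$ depend only on the dimensions and on the parameters $T,m,\alpha,\gamma,\theta,r,K$ of Section \ref{sec:main}. They do not depend on the integrability index $n$, unless we write $C_n$. We put $\delta Y_{s,t}=Y_t-Y_s$, $\E_s=\E(\cdot|\cff_s)$ and
\[
\ang Z=|Z|+\|Z\|_p .
\]
If $Z$ is bounded and $\Xi\ge0$, then
\begin{equation}\label{eq:absorb}
0\le Z\le\Xi+\tfrac14\ang Z\quad\Longrightarrow\quad Z\le2\ang\Xi,
\end{equation}
as one sees by first taking $L_p$-norms.

A random variable $Z$ \emph{attached to} $[s,t]$ is one which is $\cff_t$-measurable and which we condition on $\cff_s$. For such $Z$ and $n\ge m$ we set
\[
\|Z|\cff_s\|_m=(\E_s|Z|^m)^{1/m},\qquad\|Z\|_{m,n}=\big\|\|Z|\cff_s\|_m\big\|_n .
\]
Then $\|Z\|_m\le\|Z\|_{m,n}\le\|Z\|_n$, and conditioning at an earlier time does not increase $\|Z\|_{m,n}$. Our basic gauge is
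\[
\N_n(Z)=\inf\big\{\|U\|_n+\|V\|_{m,2n}^2:\ Z=U+V,\ U,V\text{ attached to }[s,t],\ \E_sV=0\big\}.
\]

Let $V_i$ be attached to non-overlapping intervals $[s_i,t_i]\subset[s,t]$, with $\E_{s_i}V_i=0$. The conditional Burkholder inequality and Minkowski's inequality give \eqref{eq:bdg} below. The inequality \eqref{eq:ros}, for $n\ge1$, is \cite[Theorem 4.1]{Pin94}:
\begin{align}
\Big\|\sum V_i\Big\|_{m,n}^2&\les\sum\|V_i\|_{m,n}^2,\label{eq:bdg}\\
\Big\|\sum V_i\Big\|_{2n}&\les\sqrt n\,\Big\|\sum\E_{s_i}|V_i|^2\Big\|_n^{1/2}+n\big\|\max|V_i|\big\|_{2n}.\label{eq:ros}
\end{align}
Likewise $\|\int_s^t\varsigma\,dB\|_{m,n}^2\les\int_s^t\|\varsigma_u\|_n^2du$ and $\|\int_s^t\varsigma\,dB\|_n^2\les n\int_s^t\|\varsigma_u\|_n^2du$. By \eqref{eq:bdg}, $\N_n(\sum Z_i)\les\sum\N_n(Z_i)$ for variables attached to non-overlapping intervals. Also $\N_n(Z+Z')\le2\N_n(Z)+2\N_n(Z')$.

\subsection{Regularity along $L_p$}
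Let $L_q'$ denote the $W$-valued space $L_q$ over $[0,1]$ with Lebesgue measure, and let $\mathcal P_q(W)$ be the corresponding set of laws. A function $v$ on $W\times\mathcal P_q(W)$ has the Lions lift $\hat v(y,\eta)=v(y,\law\eta)$, $\eta\in L_q'$.

Let $\beta=l+\kappa$ with $l\ge0$ an integer and $\kappa\in(0,1]$. We write $v\in\C^\beta$ if the maps
\[
W\times L_p'\ni(z,\zeta)\mapsto\hat v(y+z,\eta+\zeta),\qquad(y,\eta)\in W\times L_q',
\]
have Fr\'echet derivatives of orders $0,\dots,l$ which are bounded, the last one being $\kappa$-H\"older, uniformly in $(y,\eta)$. The sum of these bounds is $|v|_\beta$, and $[v]_1$ is the common Lipschitz constant of the maps. This is the class $\C^\beta_{b,p,q}$ of \cite{FHL25}.

If $v$ is random and $\eta\in L_q(\Omega;W)$, we put
\[
v[\eta](\omega)=v(\omega;\eta(\omega),\law\eta).
\]
For $\zeta_1,\dots,\zeta_k\in L_p(\Omega;W)$, choose a copy $(\eta',\zeta_1',\dots,\zeta_k')$ of $(\eta,\zeta_1,\dots,\zeta_k)$ on $[0,1]$. Then $D^kv[\eta](\zeta_1,\dots,\zeta_k)(\omega)$ denotes the derivative of $\hat v(\omega;\cdot)$ at $(\eta(\omega),\eta')$ in the directions $(\zeta_i(\omega),\zeta_i')$. It does not depend on the copy, because it is a mixed partial derivative at $0$ of $\lambda\mapsto v[\eta+\sum\lambda_i\zeta_i](\omega)$. The direction $(\zeta(\omega),\zeta')$ has norm $\ang\zeta(\omega)$.

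\subsection{Rough paths}
Fix $\alpha\in(0,\frac12]$ and $N=\lfloor1/\alpha\rfloor$. We recall branched rough paths \cite{Gub10,HK15} in a form adapted to our proofs. Let $G$ be the set of real families $g=(g^\tr)$ indexed by the rooted trees $\tr$ with $|\tr|\le N$ vertices, labelled by $\{1,\dots,d\}$. A forest $\w=\tr_1\cdots\tr_k$ defines the monomial $g^\w=\prod g^{\tr_j}$ of degree $|\w|=\sum|\tr_j|$. For $|\w|\le N-1$ put $\I_i(g^\w)=g^{[\w]_i}$, where $[\w]_i$ is obtained by grafting $\w$ on a new root with label $i$. For a polynomial $Q=(Q_i)_{i\le d}$ of degree at most $N-1$, put $\I Q=\sum_i\I_iQ_i$.

The Butcher product makes $G$ a group with neutral element $0$. It is dual to the Connes--Kreimer coproduct \cite{CK98}, and is characterized by
\begin{equation}\label{eq:cocycle}
(\I Q)(xg)=(\I Q)(x)+\big(\I[Q(x\,\cdot)]\big)(g),\qquad x,g\in G.
\end{equation}
The coordinate $(xg)^\tr$ is a homogeneous polynomial of degree $|\tr|$ in $(x,g)$. Hence $\|g\|=\max_\tr|g^\tr|^{1/|\tr|}$ satisfies $\|xg\|\les\|x\|+\|g\|$.

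\begin{definition}
An $\alpha$-H\"older rough path is a family $\X_{s,t}\in G$, $0\le s\le t\le T$, such that $\X_{s,u}\X_{u,t}=\X_{s,t}$ and $\|\X_{s,t}\|\le K(t-s)^\alpha$ for some $K$.
\end{definition}

For $N=2$ these are the two-step rough paths $(X,\mathbb X)$, with $\X^{\bullet_i}=\delta X^i$ and $\X^{[\bullet_j]_i}=\mathbb X^{ji}$. Every weakly geometric rough path defines a branched one, whose coordinates of degree $k$ are linear combinations of its iterated integrals of order $k$.

For a polynomial $Q$ of degree at most $N$ and $h>0$, let
\[
|Q|_h=\sup\{|Q(g)|:\|g\|\le h^\alpha\}.
\]
By scaling and the equivalence of norms in finite dimensions, there are finite sets $G_h\subset\{\|g\|\le h^\alpha\}$, of cardinality independent of $h$, such that
\begin{equation}\label{eq:poly}
|Q|_h\les\max_{g\in G_h}|Q(g)|,\qquad\qquad|(\I Q)(g)|\les h^\alpha|Q|_h\quad\text{if }\|g\|\les h^\alpha .
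\end{equation}

\section{Assumptions and main results}\label{sec:main}

Fix $K\ge2$ and numbers
\[
\tfrac1\alpha\le\gamma\le N+1,\qquad0<\theta\le\min\big(\tfrac\alpha2,(N+1)\alpha-1\big),\qquad\nu=\tfrac12-\alpha+\theta .
\]
The upper bounds on $\gamma$ and $\theta$ are no restriction, since the assumptions below become weaker when these numbers decrease. We will often use that
\begin{equation}\label{eq:exps}
\nu\le\tfrac12\wedge(N-1)\alpha,\qquad1-\alpha+\theta\le N\alpha,\qquad1-\alpha\le(\gamma-1)\alpha\le N\alpha .
\end{equation}

\subsection{Stochastic controlled vector fields}
If $f$ depends on $(\omega,t)$, it has to be given together with its Gubinelli derivatives. We collect them in a polynomial
\[
F_t(g)=\sum_{|\w|\le N-1}g^\w F_t^\w,\qquad
F^\w_t\colon\Omega\times W\times\mathcal P_q(W)\to\mathcal L(\R^d,W),\qquad F^\emptyset=f .
\]
Let $|F_t|_*=\sum_{k+|\w|\le N-1}|D^k\hat F^\w_t|_\infty$.

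\begin{definition}\label{def:field}
We call $F$ a \emph{stochastic controlled vector field of class $\C^\gamma$} if the following hold.
\begin{enumerate}[(i)]
\item $F_t^\w(y,\mu)$ is $\cff_t$-measurable, and $|F_t^\w|_{\gamma-|\w|}\le K$ almost surely.
\item The map $t\mapsto F_t$ is continuous in probability for $|\cdot|_*$.
\item For $h=t-s\in(0,1]$ and $\|g\|\le h^\alpha$ there are random functions $A,M$ of $(y,\mu)$ and a random variable $\kk$ attached to $[s,t]$, with $\|\kk\|_{m,\infty}\le K$, such that
\begin{gather*}
F_t(g)-F_s(\X_{s,t}g)=A+M,\qquad\E_sM(y,\mu)=0\quad\text{for all }(y,\mu),\\
|A|_\infty\le\kk h^{1-\alpha+\theta},\qquad[A]_1\le\kk h^{(\gamma-1)\alpha},\qquad|M|_2\le\kk h^\nu .
\end{gather*}
\end{enumerate}
\end{definition}

\begin{example}\label{ex:FHL}
If $f\in\C^\gamma$ does not depend on $(\omega,t)$, one takes $F=f$ and $A=M=0$.

Next let $\alpha>\frac13$, and let $(f,f')$ satisfy the regularity assumption of \cite[Section 3]{FHL25}. Put $R^f_{s,t}=\delta f_{s,t}-f'_s\delta X_{s,t}$. That assumption contains (i). It also says that the supremum norms of $\delta f,\delta Df,\delta D^2f,\delta f',\delta Df'$ are $O(h^\alpha)$ in $\|\cdot\|_{m,\infty}$, and that those of $\E_sR^f,\E_sDR^f$ are $O(h^{2\alpha})$ in $L_\infty$. So Definition \ref{def:field} holds with
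\[
F_t(g)=f_t+f_t'g^\bullet,\qquad A=\E_sR^f_{s,t}+\delta f'_{s,t}g^\bullet,\qquad M=\delta f_{s,t}-\E_s\delta f_{s,t},
\]
because $\theta\le3\alpha-1$ implies $1-\alpha+\theta\le2\alpha$ and $\nu\le\alpha$.
\end{example}

\subsection{McKean--Vlasov equations with rough common noise}
For $\eta\in L_q(\cff_s;W)$ we define random polynomials $P=P_s(\cdot\,;\eta)$ and $Q=Q_s(\cdot\,;\eta)$ on $G$ by
\begin{equation}\label{eq:jet}
P=\eta+\I Q,\qquad Q=\Pi\sum_{k+|\w|\le N-1}\frac{g^\w}{k!}\,D^kF_s^\w[\eta](\I Q)^{\otimes k},
\end{equation}
where $\Pi$ deletes the monomials of degree at least $N$. Since $\I$ raises the degree, this determines $Q$ recursively. The Euler increment of the rough term is
\[
\Phi_{s,t}(\eta)=\big(\I Q_s(\cdot\,;\eta)\big)(\X_{s,t}).
\]
For $N=2$ it equals $f_s[\eta]\delta X_{s,t}+\big(Df_s[\eta](f_s[\eta])+f_s'[\eta]\big)\mathbb X_{s,t}$.

\begin{definition}\label{def:sol}
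A \emph{solution} of \eqref{eq:MV} is a continuous adapted process $Y$ with $Y_0=\xi$ such that $t\mapsto Y_t-\xi$ is continuous in $L_m$ and the following holds for every $n\in[m,\infty)$. The processes $b_t[Y_t]$ and $\sigma_t[Y_t]$ are bounded in $L_n$, and
\[
J_{s,t}=\delta Y_{s,t}-\int_s^tb_u[Y_u]\,du-\int_s^t\sigma_u[Y_u]\,dB_u-\Phi_{s,t}(Y_s)
\]
satisfies, uniformly as $t-s\to0$,
\begin{equation}\label{eq:davie}
\|J_{s,t}\|_{m,n}=o\big((t-s)^{1/2}\big),\qquad\|\E_sJ_{s,t}\|_n=o(t-s).
\end{equation}
\end{definition}

The $L_{m,\infty}$-integrable solutions of \cite{FHL25} satisfy \eqref{eq:davie} with $n=\infty$. They are therefore solutions in this sense.

\begin{assumption}\label{ass}
Let $0\le r\le2/(2-\alpha)$.
\begin{enumerate}[(a)]
\item $\|\X_{s,t}\|\le K(t-s)^\alpha$, and $F$ is a stochastic controlled vector field of class $\C^\gamma$.
\item $b$ and $\sigma$ are progressively measurable for each $(y,\mu)$, with $[b_t]_1+[\sigma_t]_1\le K$ and
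\[
|\hat b_t(y,\eta)|+|\hat\sigma_t(y,\eta)|^2\le K(1+|y|+\|\eta\|_p)^r .
\]
If $\gamma=2$, which forces $\alpha=\frac12$, we also require $|\sigma|\le K$.
\item $\xi\in L_q(\cff_0;W)$ and $\E\exp\big(K^{-1}|\xi|^{r(1-\alpha)}\big)\le K$.
\end{enumerate}
\end{assumption}

For $r=0$, condition (b) says that $b,\sigma$ are bounded and Lipschitz, and the exponential condition in (c) is void. The choice $r=1$ allows Lipschitz drifts of linear growth. Since $b$ is Lipschitz, its growth order is always at most $r\wedge1$.

For $\tau=2^{-k}T$ let $\pi_\tau=\{0,\tau,\dots,T\}$. The \emph{Euler scheme} of mesh $\tau$ starts at $\xi$, and for consecutive points $s<t$ of $\pi_\tau$ it satisfies
\[
Y^\tau_t=Y^\tau_s+\int_s^tb_u[Y^\tau_s]\,du+\int_s^t\sigma_u[Y^\tau_s]\,dB_u+\Phi_{s,t}(Y^\tau_s).
\]

\begin{theorem}\label{thm:wp}
Under Assumption \ref{ass}, equation \eqref{eq:MV} has exactly one solution $Y$ on $[0,T]$. It satisfies $\|\delta Y_{s,t}\|_n\le C_n(t-s)^\alpha$ for all finite $n$. There is $\vartheta>0$ such that $\max_{t\in\pi_\tau}\|Y_t-Y^\tau_t\|_m\les\tau^\vartheta$ for small $\tau$. If $r=0$, then \eqref{eq:davie} also holds for $n=\infty$.
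\end{theorem}

Given two sets of data, put
\[
\varepsilon=\|\xi-\bar\xi\|_m+\sup_t\big\||b_t-\bar b_t|_\infty+|\sigma_t-\bar\sigma_t|_\infty+|F_t-\bar F_t|_*\big\|_m+\sup_{s\le t}\max_\tr|\X^\tr_{s,t}-\bar\X^\tr_{s,t}| .
\]

\begin{theorem}[Stability]\label{thm:stab}
Let both sets of data satisfy Assumption \ref{ass} with the same parameters, and let $\varepsilon\le1$. There is $\vartheta>0$, depending only on the parameters, such that the solutions satisfy
\[
\Big\|\sup_{t\le T}|Y_t-\bar Y_t|\Big\|_m\les\varepsilon^\vartheta .
\]
If $\gamma>1/\alpha$, $r=0$ and $(F,\X)=(\bar F,\bar\X)$, then $\sup_t\|Y_t-\bar Y_t\|_m\les\varepsilon$.
\end{theorem}

\begin{theorem}[Optimality]\label{thm:sharp}
Let $\alpha\in(0,\frac12]$. In each of the following cases there are a horizon $T$, a stochastic basis and data for which \eqref{eq:MV} has two distinct solutions. The rough path is weakly geometric, $f$ depends on $y$ only, and $b,\sigma$ are Lipschitz.
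\begin{enumerate}[(a)]
\item $f\in\C^\gamma$ for any prescribed $\gamma<1/\alpha$, while $b=\sigma=0$ and $\xi=0$.
\item $f\in C_b^\infty$, the growth bound holds with any prescribed $r\in(0,2]$, and $\E\exp(|\xi|^\beta)<\infty$ for any prescribed $\beta<r(1-\alpha)$. If $r=1$, one may take $\sigma=0$ and $b$ independent of $(\omega,t)$.
\item $f\in C_b^\infty$, $b$ and $\xi$ are bounded, and the growth bound holds with any prescribed $r>2/(2-\alpha)$.
\end{enumerate}
\end{theorem}

\section{Lions lifts and Taylor expansions}\label{sec:lions}

We write
\[
\Tay_lv(\eta,\zeta)=v[\eta+\zeta]-\sum_{k\le l}\frac1{k!}D^kv[\eta]\zeta^{\otimes k}.
\]

\begin{lemma}\label{lem:taylor}
Let $l\ge0$ be an integer, $\kappa\in[0,1]$ and $|v|_{l+1+\kappa}\le1$. If $\zeta,\bar\zeta,\eta-\bar\eta\in L_p$, then $|\Tay_lv(\eta,\zeta)|\les\ang\zeta^{l+1}$ and
\[
|\Tay_lv(\eta,\zeta)-\Tay_lv(\bar\eta,\bar\zeta)|\les(\ang\zeta+\ang{\bar\zeta})^l\ang{\zeta-\bar\zeta}+\ang{\eta-\bar\eta}\ang{\bar\zeta}^{l+\kappa}.
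\]
\end{lemma}

\begin{proof}
For fixed $\omega$ this is a statement on the Banach space $W\times L_p'$. A function $u$ of class $\C^{1+\kappa}$ on a Banach space satisfies
\[
|u(a+z)-u(a)-u(\bar a+\bar z)+u(\bar a)|\les|z-\bar z|+|a-\bar a||\bar z|^\kappa .
\]
Indeed, replacing $z$ by $\bar z$ costs the first term, and $u(\cdot+\bar z)-u$ has Lipschitz constant $\les|\bar z|^\kappa$. This settles $l=0$. For $l\ge1$, apply it to $u=D^l\hat v$ in the formula
$\frac1{(l-1)!}\int_0^1(1-\lambda)^{l-1}[u(a+\lambda z)-u(a)]z^{\otimes l}d\lambda$ for the remainder.
\end{proof}

The next lemma explains why the martingale part of $Y$ does not act on the law at first order. It is a form of the law-invariance result in \cite[Section 4]{FHL25}. We give a different proof, which needs no continuity in the topology of $L_q$.

\begin{lemma}\label{lem:cond}
Let $v$ be $\cff_s$-measurable with $|v|_2\le K$. If $\eta\in L_q(\cff_s)$ and $\zeta\in L_p$, then $\E_s(Dv[\eta]\zeta)=Dv[\eta](\E_s\zeta)$.
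\end{lemma}

\begin{proof}
The derivative in $y$ is a bounded $\cff_s$-measurable matrix applied to $\zeta$, so it commutes with $\E_s$. The derivative $D_2$ in the second argument is $\cff_s$-measurable. Since $\zeta$ and $\E_s\zeta$ have the same conditional expectation given $\eta$, it suffices to show, for fixed $(\omega,y)$, that $D_2\hat v$ is unchanged when $\zeta$ is replaced by $\E(\zeta|\eta)$.

Construct $\eta',\zeta_1,\zeta_2,\dots$ on $[0,1]$ so that each $(\eta',\zeta_i)$ is a copy of $(\eta,\zeta)$ and the $\zeta_i$ are conditionally independent given $\eta'$. The continuous linear map $D_2\hat v(y,\eta')$ takes the same value at every $\zeta_i$, hence also at $\frac1k\sum_{i\le k}\zeta_i$. These averages converge in $L_p'$ to $\E(\zeta_1|\eta')$, by the conditional law of large numbers.
\end{proof}

\begin{lemma}\label{lem:jet}
The coefficients of $Q_s(\cdot\,;\eta)$ are $\cff_s$-measurable and $\les1$. If $(F_s,\eta)$ is replaced by $(\bar F_s,\bar\eta)$, they change by $\les\ang{\eta-\bar\eta}+\ang{|F_s-\bar F_s|_*}$. For $\|g\|\les1$, the error $\mathcal E_s(g;\eta)=F_s(g)[P_s(g;\eta)]-Q_s(g;\eta)$ satisfies
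\begin{equation}\label{eq:jeterr}
|\mathcal E_s(g;\eta)|\les\|g\|^N,\qquad|\mathcal E_s(g;\eta)-\mathcal E_s(g;\bar\eta)|\les\|g\|^{\gamma-1}\ang{\eta-\bar\eta}.
\end{equation}
\end{lemma}

\begin{proof}
Each coefficient is a finite linear combination of terms $D^kF_s^\w[\eta](\zeta_1,\dots,\zeta_k)$, where $k+|\w|\le N-1$ and the $\zeta_i$ are coefficients of lower degree. The derivative $D^k\hat F_s^\w$ is bounded and Lipschitz, because $k+1\le\gamma-|\w|$. The first two assertions follow by induction on the degree.

Thus $\zeta=P_s(g;\eta)-\eta$ satisfies $\ang\zeta\les\|g\|$ and $\ang{\zeta-\bar\zeta}\les\|g\|\ang{\eta-\bar\eta}$. The error $\mathcal E_s$ is the sum of the terms $g^\w\Tay_{N-1-|\w|}F_s^\w(\eta,\zeta)$ and of the monomials deleted by $\Pi$. To the former we apply Lemma \ref{lem:taylor} with $\kappa=\gamma-N$. The latter have degree at least $N\ge\gamma-1$, and their coefficients are bounded and Lipschitz in $\eta$.
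\end{proof}

\section{Composition lemmas}\label{sec:comp}

Let $Y$ be any adapted family in $L_q$ with increments in $L_m$. Write $P_s,Q_s,\mathcal E_s$ for the objects associated with $\eta=Y_s$. To an interval $[s,t]$ we attach
\begin{gather*}
\rho_{s,t}=\delta Y_{s,t}-\Phi_{s,t}(Y_s),\\
R_{s,t}(g)=P_t(g)-P_s(\X_{s,t}g),\qquad S_{s,t}(g)=Q_t(g)-Q_s(\X_{s,t}g).
\end{gather*}
By \eqref{eq:cocycle}, for $s\le u\le t$,
\begin{equation}\label{eq:alg}
R_{s,t}=\rho_{s,t}+\I S_{s,t},\qquad\rho_{s,t}-\rho_{s,u}-\rho_{u,t}=(\I S_{s,u})(\X_{u,t}).
\end{equation}

In this section $s<t$ are fixed and dropped from the notation. We assume $h=t-s\le h_0$, where $h_0\le1$ is a small constant depending only on the parameters. Let $x=\X_{s,t}$ and $g\in G_h$. The variable $a=P_s(xg)$ is $\cff_s$-measurable, and $P_t(g)=a+R(g)$. With $A,M$ from Definition \ref{def:field},
\begin{equation}\label{eq:S}
S(g)=(A+M)[a+R(g)]+\sum_\w(xg)^\w\,\Tay_0F_s^\w(a,R(g))+\mathcal E_s(xg)-\mathcal E_t(g).
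\end{equation}
Here $|(xg)^\w|\les h^{|\w|\alpha}$. Moreover $\E_sM[a]=0$, since $M$ is continuous in $y$ and $a$ is $\cff_s$-measurable. As $G_h$ is finite, we may use one variable $\kk\ge1$ with $\|\kk\|_{m,\infty}\les1$ for all $g\in G_h$. By \eqref{eq:poly}, bounds for $g\in G_h$ give bounds for $|\cdot|_h$. By Lemma \ref{lem:jet}, $|S|_h\les1$.

\begin{lemma}\label{lem:one}
Let $n\ge m$ and $L\ge1$, and suppose that $\N_n(\rho)\le Lh$. Then, for $1\le\lambda\le2/(2-\alpha)$,
\begin{gather}
h^\alpha\big\||S|_h\big\|_{m,2n}\les L^{1/2}h^{1/2+\theta},\qquad
h^\alpha\big\||\E_sS|_h\big\|_{\lambda n}\les L^{1/\lambda}h^{1+\theta},\label{eq:Sone}\\
\big\|\ang{|R|_h}\big\|_{m,n}\les\|\rho\|_{m,n}+h^{1/2},\qquad
\big\|\ang{|\E_sR|_h}\big\|_n\les Lh.\label{eq:Rone}
\end{gather}
\end{lemma}

\begin{proof}
Put $\psi(z)=z\wedge z^2$ and $\Psi=\ang{\E_s\rho}+\E_s\psi(\ang\rho)$. If $\rho=U+V$, then $\psi(\ang\rho)\les\ang U+\ang V^2$ and $\||U|\wedge1\|_{2n}^2\le\|U\|_n$. Hence
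\begin{equation}\label{eq:Psi}
\|\Psi\|_n+\|\ang\rho\wedge1\|_{m,2n}^2\les Lh.
\end{equation}

\emph{Step 1: the size of $S$.} By \eqref{eq:S}, \eqref{eq:jeterr} and \eqref{eq:alg},
\[
|S|_h\les\kk h^\nu+\ang{|R|_h}\les\kk h^\nu+\ang\rho+h^\alpha\ang{|S|_h}.
\]
For small $h_0$ we can apply \eqref{eq:absorb}. As $S$ is bounded, we obtain
\begin{equation}\label{eq:size}
|S|_h\les\kk h^\nu+\ang\rho\wedge1,\qquad\ang{|R|_h}\les\ang\rho+\kk h^{1/2}.
\end{equation}
This gives the first bounds in \eqref{eq:Sone} and \eqref{eq:Rone}. It also gives $\E_s\psi(\ang{R(g)})\les\Psi+h$.

\emph{Step 2: the conditional mean of $S$.} The terms $A$ and $\mathcal E$ in \eqref{eq:S} contribute $\les h^{1-\alpha+\theta}$. In the term $M$ we may subtract $M[a]$. What remains of it, as well as the terms with $|\w|=N-1$, is bounded by a multiple of $\kk h^\nu(\ang{R(g)}\wedge1)$. By the Cauchy--Schwarz inequality these terms contribute $\les h^\nu(\Psi+h)^{1/2}$.

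For $|\w|\le N-2$ we have $v=F_s^\w\in\C^2$, and Lemma \ref{lem:cond} gives
\begin{equation}\label{eq:second}
\E_s\Tay_0v(a,R(g))=Dv[a](\E_sR(g))+\E_s\Tay_1v(a,R(g)).
\end{equation}
Here $|\Tay_1v(a,R(g))|\les\psi(\ang{R(g)})$ and $\ang{\E_sR(g)}\les\Psi+h^\alpha\ang{|\E_sS|_h}$. We collect the terms, use once more that $S$ is bounded, and apply \eqref{eq:absorb}. The result is
\[
|\E_sS|_h\les\ang\Xi,\qquad\Xi=h^{1-\alpha+\theta}+h^\nu\Psi^{1/2}+\Psi\wedge1 .
\]
Since $1\le\lambda\le2$, we have $\|\Psi^{1/2}\|_{\lambda n}\le\|\Psi\|_n^{1/2}$ and $\|\Psi\wedge1\|_{\lambda n}\le\|\Psi\|_n^{1/\lambda}$. By \eqref{eq:Psi},
\[
h^\alpha\|\Xi\|_{\lambda n}\les L^{1/2}h^{1+\theta}+L^{1/\lambda}h^{\alpha+1/\lambda}.
\]
As $\alpha+1/\lambda\ge1+\alpha/2\ge1+\theta$, this proves the second bound in \eqref{eq:Sone}. The second bound in \eqref{eq:Rone} follows from the case $\lambda=1$ and \eqref{eq:alg}.
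\end{proof}

We now compare two families $Y,\bar Y$ with $Y-\bar Y\in L_m$, for the same $(F,\X)$. The symbol $\Delta$ denotes the difference of corresponding objects. Let $K_1\ge1$ be a constant, on which the implied constants may depend. It will be chosen in Section \ref{sec:concl}, in terms of the parameters only.

\begin{definition}
Let $\Lambda\ge1$, $\epsilon\ge0$ and $\ell=\Lambda h\le1$. We say that $Y$ is \emph{$(\Lambda,\epsilon)$-regular on $[s,t]$} if, outside an event in $\cff_s$ of probability at most $\epsilon^m$,
\[
\ang{|\E_sR|_h}\le K_1\ell,\qquad
\big\|\ang{|R|_h}\big|\cff_s\big\|_m\le K_1\begin{cases}\ell^{1/2}&\text{if }\gamma>2,\\h^{1/2}+\ell^{1/2+\theta}&\text{if }\gamma=2.\end{cases}
\]
\end{definition}

Put $\theta'=\theta\wedge((\gamma-1)\alpha-\frac12)$ if $\gamma>2$, and $\theta'=\theta$ if $\gamma=2$. Then $\theta'>0$. Indeed, $(\gamma-1)\alpha\ge1-\alpha>\frac12$ for $\alpha<\frac12$, and the case $\alpha=\frac12$ is immediate.

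\begin{lemma}[Stability]\label{lem:two}
If $Y$ and $\bar Y$ are $(\Lambda,\epsilon)$-regular on $[s,t]$, then
\begin{align}
\big\||\Delta S|_h\big\|_m&\les\|\Delta\rho\|_m+\ell^\nu\|\Delta Y_s\|_m+\epsilon,\label{eq:dS}\\
\big\||\E_s\Delta S|_h\big\|_m&\les\|\E_s\Delta\rho\|_m+\ell^\nu\|\Delta\rho\|_m+\big(h^{(\gamma-1)\alpha}+\ell^{1-\alpha+\theta'}\big)\|\Delta Y_s\|_m+\epsilon.\label{eq:dES}
\end{align}
\end{lemma}

\begin{proof}
Let $\Omega_0\in\cff_s$ be the event on which the regularity bounds hold for both families. Since $S$ and $\bar S$ are bounded, its complement contributes $\les\epsilon$ to both left-hand sides. Put
\[
z=\ang{\Delta Y_s},\qquad\dd=\ang{|\Delta R|_h},\qquad\rr=\ang{|R|_h}+\ang{|\bar R|_h},
\]
and $\dd_s=\|\dd|\cff_s\|_m$, $\rr_s=\|\rr|\cff_s\|_m$. By Lemma \ref{lem:jet}, $\ang{\Delta a}\les z$ and $\ang{\Delta Y_t}\les z+\dd$. On $\Omega_0$ we have $\rr_s\les\ell^{1/2}$.

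\emph{Step 1: proof of \eqref{eq:dS}.} We take differences in \eqref{eq:S}.
\begin{itemize}
\item The function $A+M=F_t(g)-F_s(xg)$ has Lipschitz constant $\les1\wedge\kk h^\nu$, so it contributes $\les\dd+\kk h^\nu z$.
\item By \eqref{eq:jeterr}, the terms $\mathcal E$ contribute $\les h^{(\gamma-1)\alpha}(z+\dd)$.
\item By Lemma \ref{lem:taylor}, a term with $|\w|\le N-2$ contributes $\les\dd+z\rr$, and one with $|\w|=N-1$ contributes $\les h^\nu(\dd+z)$.
\end{itemize}
Thus $|\Delta S|_h\les\dd+z(\kk h^\nu+\rr)$. Conditioning on $\cff_s$, we get
\[
\big\||\Delta S|_h\big\|_m\les\|\dd\|_m+\ell^\nu\|\Delta Y_s\|_m+\epsilon .
\]
Now $\|\dd\|_m\les\|\Delta\rho\|_m+h^\alpha\||\Delta S|_h\|_m$. The last term can be absorbed if $h_0$ is small, independently of $K_1$. This proves \eqref{eq:dS}, and also
\begin{equation}\label{eq:dR}
\|\dd\|_m\les\|\Delta\rho\|_m+\ell^{\alpha+\nu}\|\Delta Y_s\|_m+\epsilon.
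\end{equation}

\emph{Step 2: proof of \eqref{eq:dES}.} Let $\kappa=\gamma-N\in[0,1]$. We use Lemma \ref{lem:taylor} and the conditional Cauchy--Schwarz inequality. Up to constants, the terms of \eqref{eq:S} contribute the following amounts to $|\E_s\Delta S(g)|$.
\begin{itemize}
\item The terms $A$ and $\mathcal E$ contribute $h^{(\gamma-1)\alpha}(z+\dd_s)$.
\item Since $\E_sM[a]=\E_sM[\bar a]=0$, the term $M$ may be replaced by $\Tay_0M(a,R(g))$. It contributes $h^\nu(\dd_s+z\rr_s)$.
\item A term with $|\w|=N-1$ contributes $h^{(N-1)\alpha}(\dd_s+z\rr_s^\kappa)$.
\item For $|\w|\le N-2$ we use \eqref{eq:second}. The linear part contributes $\ang{|\E_s\Delta R|_h}+z\ang{|\E_s\bar R|_h}$. The remainder contributes $\rr_s\dd_s+z\rr_s^2$ if $|\w|\le N-3$, and $\rr_s\dd_s+zh^{(N-2)\alpha}\rr_s^{1+\kappa}$ if $|\w|=N-2$.
\end{itemize}
On $\Omega_0$, the total coefficient of $\dd_s$ is $\les\ell^\nu$, by \eqref{eq:exps}. We claim that the coefficient of $z$ is $\les h^{(\gamma-1)\alpha}+\ell^{1-\alpha+\theta'}$. This is clear for $h^\nu\rr_s$, $\rr_s^2$ and $\ang{|\E_s\bar R|_h}$. Two terms remain.

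If $\gamma>2$, we use $h\le\ell\le1$ and $\alpha\le\frac12$ to get
\[
h^{(N-2)\alpha}\ell^{(1+\kappa)/2}\le\ell^{(\gamma-2)\alpha+1/2},\qquad
h^{(N-1)\alpha}\ell^{\kappa/2}\le h^{(\gamma-1)\alpha}+\ell^{(\gamma-2)\alpha+1/2}.
\]
For the second inequality, distinguish whether $\ell^{1/2}\le h^\alpha$ or not. The claim follows because $(\gamma-2)\alpha+\frac12\ge1-\alpha+\theta'$. If $\gamma=2$, then $N=2$, $\alpha=\frac12$ and $\kappa=0$. The two terms are then $h^{1/2}$ and $\rr_s\les h^{1/2}+\ell^{1/2+\theta}$, and the claim holds again.

Finally, take $L_m$-norms and insert \eqref{eq:dR}, noting that $\alpha+2\nu=1-\alpha+2\theta$. We have $\|\ang{|\E_s\Delta R|_h}\|_m\les\|\E_s\Delta\rho\|_m+h^\alpha\||\E_s\Delta S|_h\|_m$, and we absorb the last term as in Step 1.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

Let $[s,t]$, of length $h\le h_0$, be a union of $k$ cells of a uniform grid of mesh $\tau$. If $k\ge2$, split it into a left part made of $\lceil k/2\rceil$ cells and a right part. Repeat until only cells remain. Let $\mathcal D_j$, $j\ge0$, be the set of intervals $I=I^-\cup I^+$ which are split in generation $j$. It consists of at most $2^j$ non-overlapping intervals of length at most $2^{1-j}h$, and it is empty when $2^j\ge k$. By \eqref{eq:alg},
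\begin{equation}\label{eq:bisect}
\rho_{s,t}=\sum_{\text{cells }c}\rho_c+\sum_j\sum_{I\in\mathcal D_j}Z_I,\qquad Z_I=(\I S_{I^-})(\X_{I^+}).
\end{equation}
The variable $Z_I$ is attached to $I^-$. We write $\E_I$ for the conditional expectation at the left end point of $I$. Since $|I^+|\le|I^-|$, \eqref{eq:poly} gives $|Z_I|\les|I^-|^\alpha|S_{I^-}|_{|I^-|}$. The same bound holds with $\E_I$, $\Delta$ or $\E_I\Delta$ applied to both $Z_I$ and $S_{I^-}$.

\subsection{A priori estimates}

\begin{proposition}\label{prop:apriori}
Let $n\in[m,\infty)$. Let $\beta,\varsigma$ be progressive processes, and suppose that
\[
1+\sup_u\big(\|\beta_u\|_n+\|\varsigma_u\|_{2n}^2\big)\le\Lambda<\infty .
\]
Put $J_{s,t}=\rho_{s,t}-\int_s^t\beta_u\,du-\int_s^t\varsigma_u\,dB_u$. Assume either that $Y$ is defined on a uniform grid and $J$ vanishes on its cells, or that $Y$ is defined on an interval and $J$ satisfies \eqref{eq:davie} for all finite exponents. Then, for $h=t-s\le h_0$ and $1\le\lambda\le2/(2-\alpha)$,
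\begin{gather}
\N_n(\rho_{s,t})\les\Lambda h,\label{eq:Nrho}\\
\|\E_sJ_{s,t}\|_n\les\Lambda h^{1+\theta},\qquad\|J_{s,t}\|_{m,n}\les\Lambda h^{1+\theta}+\Lambda^{1/2}h^{1/2+\theta},\label{eq:J}\\
\|J_{s,t}\|_{\lambda n}\les\Lambda^{1/\lambda}h+\sqrt{n\Lambda h}+nh^\alpha.\label{eq:Jn}
\end{gather}
The constant $h_0$ does not depend on $n$ or $\Lambda$.
\end{proposition}

\begin{proof}
In the second case, take a uniform grid on $[s,t]$ so fine that $\N_n(J_c)\le\tau$ on its cells. In both cases we then have $\N_n(\rho_c)\les\Lambda\tau$, so $\N_n(\sum_c\rho_c)\le C_1\Lambda h$ for some constant $C_1\ge1$.

We prove $\N_n(\rho_{s,t})\le Lh$, with $L=4C_1\Lambda$, by induction on the number of cells. Write the double sum in \eqref{eq:bisect} as $U+V$, where
\[
U=\sum_j\sum_{I\in\mathcal D_j}\E_IZ_I,\qquad V=\sum_jV_j,\qquad V_j=\sum_{I\in\mathcal D_j}(Z_I-\E_IZ_I).
\]
By the induction hypothesis, Lemma \ref{lem:one} applies to every $I^-$. With \eqref{eq:bdg} it gives
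\begin{equation}\label{eq:UV}
\begin{aligned}
\|U\|_{\lambda n}&\les L^{1/\lambda}\sum_j2^j(2^{-j}h)^{1+\theta}\les L^{1/\lambda}h^{1+\theta},\\
\|V\|_{m,2n}&\les L^{1/2}\sum_j2^{j/2}(2^{-j}h)^{1/2+\theta}\les L^{1/2}h^{1/2+\theta}.
\end{aligned}
\end{equation}
Taking $\lambda=1$, we find $\N_n(\rho_{s,t})\le\frac12Lh+CLh^{1+\theta}$. This closes the induction if $Ch_0^\theta\le\frac12$, and proves \eqref{eq:Nrho}.

Since $|Z_I|\les|I|^\alpha$, the inequality \eqref{eq:ros} gives
\[
\|V_j\|_{2n}\les\sqrt{nLh}\,(2^{-j}h)^\theta+n(2^{-j}h)^\alpha .
\]
Together with \eqref{eq:UV}, this proves \eqref{eq:J} and \eqref{eq:Jn} for $U+V=J_{s,t}-\sum_cJ_c$. In the first case the last sum vanishes. In the second case $\N_n(\sum_cJ_c)\to0$ as $\tau\to0$, and we conclude by Fatou's lemma.
\end{proof}

From now on Assumption \ref{ass} is in force. Put $\Lambda_n=n^{1/(1-\alpha)}$ if $r>0$, and $\Lambda_n=1$ if $r=0$. For a solution, let $\beta_u=b_u[Y_u]$ and $\varsigma_u=\sigma_u[Y_u]$. For an Euler scheme, use the same definition with $Y$ evaluated at the last grid point before $u$.

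\begin{corollary}\label{cor:mom}
Let $Y$ be a solution, or an Euler scheme of sufficiently small mesh. Let $n\in[m,\infty)$, and let $s<t$ be times at which $Y$ is defined, with $h=t-s$.
\begin{enumerate}[(i)]
\item Proposition \ref{prop:apriori} applies with $\Lambda=C\Lambda_n$, and $\|\delta Y_{s,t}\|_n\le C_nh^\alpha$.
\item If $h\le h_0\wedge\Lambda_n^{-1}$ and $K_1$ is large enough, then $Y$ is $(\Lambda_n,2e^{-n/m})$-regular on $[s,t]$.
\item If $h\le h_0$, then $e_{s,t}=\rho_{s,t}-\int_s^tb_u[Y_s]du-\int_s^t\sigma_u[Y_s]dB_u$ satisfies $\|\E_se_{s,t}\|_m\les h^{1+\theta}$ and $\|e_{s,t}\|_m\les h^{1/2+\theta}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $r=0$ the first claim in (i) is obvious. For $r>0$ put $\lambda=r\vee1$ and
\[
y(t)=\big\|(1+\ang\xi)^{r\wedge1}\big\|_{\lambda n}+\sup_{u\le t}\|Y_u-\xi\|_{\lambda n}.
\]
This is finite: for a scheme by induction over the cells, and for a solution by Definition \ref{def:sol} and \eqref{eq:Jn}. On $[0,t]$ we have $\|\beta_u\|_{\lambda n}\les y(t)$ and $\|\varsigma_u\|_{2n}^2\les y(t)^\lambda$. So Proposition \ref{prop:apriori} applies there with $\Lambda=Cy(t)^\lambda$. Since $|\Phi_{s,t}|\les h^\alpha$, we obtain for $h\le h_0$
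\begin{equation}\label{eq:incr}
\|\delta Y_{s,t}\|_{\lambda n}\les hy(t)+\sqrt{nh}\,y(t)^{\lambda/2}+nh^\alpha .
\end{equation}
Fix $h_1=2^{-k}T$ small enough, independently of $n$. For $h\le h_1$, Young's inequality gives $y(t)\le y(s)+\frac12y(t)+Cn^{1/(2-\lambda)}$. If the mesh is at most $h_1$, we can iterate this $2^k$ times, so
\[
y(T)\les y(0)+n^{1/(2-\lambda)}.
\]
Assumption \ref{ass}(c) gives $y(0)\les n^{1/(\lambda(1-\alpha))}$. The condition $\lambda\le2/(2-\alpha)$ says exactly that $\frac1{2-\lambda}\le\frac1{\lambda(1-\alpha)}$. Hence $y(T)^\lambda\les\Lambda_n$. The bound on $\delta Y$ follows from \eqref{eq:Jn} for every $r$, and (i) is proved.

For (ii), let $\ell=\Lambda_nh\le1$. By \eqref{eq:Nrho}, $\|\rho\|_{m,n}\les\ell^{1/2}$. If $\gamma=2$, then $\varsigma$ is bounded and \eqref{eq:J} gives $\|\rho\|_{m,n}\les h^{1/2}+\ell^{1/2+\theta}$. Now use \eqref{eq:Rone} and the inequality $\P(|Z|>e\|Z\|_n)\le e^{-n}$.

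Part (iii) follows from \eqref{eq:J} with $n=m$, the Lipschitz property of $b,\sigma$, and (i).
\end{proof}

\subsection{Comparison on a grid}

\begin{proposition}\label{prop:comp}
Let $Y,\bar Y$ be defined on $\pi_\tau$, with $\tau\le\frac12$. Let $\Lambda\ge1$, $\epsilon\ge0$ and
\[
\Gamma=\begin{cases}\Lambda^{1-\alpha}&\text{if }\gamma>1/\alpha,\\\Lambda^{1-\alpha}+\log(1/\tau)&\text{if }\gamma=1/\alpha.\end{cases}
\]
Suppose that $Y$ and $\bar Y$ are $(\Lambda,\tau\epsilon)$-regular on all grid intervals of length at most $h_0\wedge\Lambda^{-1}$. Suppose also that on every cell $c=[s,s+\tau]$,
\begin{equation}\label{eq:cell}
\tau^{-1}\|\E_s\Delta\rho_c\|_m+\tau^{-1/2}\|\Delta\rho_c\|_m\le K_1(\|\Delta Y_s\|_m+\epsilon).
\end{equation}
There is a constant $c_*>0$ such that, if $\tau\le h_*:=c_*\Gamma^{-1/(1-\alpha)}$, then
\[
\|\Delta Y_t\|_m\les e^{C\Gamma(t-s)}(\|\Delta Y_s\|_m+\epsilon)\qquad\text{for all }s\le t\text{ in }\pi_\tau .
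\]
\end{proposition}

\begin{proof}
Take $c_*\le h_0$ and put $\delta=h_*^\alpha\le c_*^\alpha$. Then $\Lambda h_*\le1$ and $\Gamma h_*\le\delta$. Fix a grid interval $[t_0,t_1]$ of length at most $h_*$, and let
\[
\cz=\epsilon+\max_{t_0\le t\le t_1}\|\Delta Y_t\|_m .
\]
For a subinterval $[s,t]$ of length $h$ write $\eta=h/h_*$, so that $\tau\le h\le\Lambda h\le\eta\le1$ and $h^\alpha=\delta\eta^\alpha$. We prove by induction on the number of cells that
\begin{equation}\label{eq:ind}
\|\E_s\Delta\rho_{s,t}\|_m\le C_2\delta\cz\eta,\qquad\|\Delta\rho_{s,t}\|_m\le C_2\delta\cz\eta^{1/2}.
\end{equation}
The constant $C_2$ will not depend on $c_*$, and we choose $c_*$ so that $C_2\delta\le1$.

Take differences in \eqref{eq:bisect}. By \eqref{eq:cell} and \eqref{eq:bdg}, the cells contribute $\les\cz h$ and $\les\cz h^{1/2}$ to the two norms. This is acceptable because $h_*\le h_*^{1/2}\le\delta$.

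For $I\in\mathcal D_j$ put $\eta_I=|I^-|/h_*$. On $I^-$ we may use \eqref{eq:ind} with $C_2\delta$ replaced by $1$. Since $\tau\epsilon\le\eta_I\cz$ and $\Lambda^{1-\alpha}|I^-|\le\delta\eta_I$, Lemma \ref{lem:two} gives
\[
\|\Delta Z_I\|_m\les\delta\cz\eta_I^{1/2+\theta},\qquad
\|\E_I\Delta Z_I\|_m\les\cz\big(\delta\eta_I^{1+\theta'}+|I^-|^{\gamma\alpha}\big).
\]
There are at most $1+\log_2(1/\tau)$ generations. Hence, both for $\gamma\alpha>1$ and for $\gamma\alpha=1$,
\[
\sum_j\sum_{I\in\mathcal D_j}|I^-|^{\gamma\alpha}\les\Gamma h\le\delta\eta .
\]
The other terms are summed as in \eqref{eq:UV}. This proves \eqref{eq:ind}.

By Lemma \ref{lem:jet}, $\|\Delta\Phi_{t_0,t}\|_m\les\delta\cz$. Hence $\cz\le\epsilon+\|\Delta Y_{t_0}\|_m+C\delta\cz$, and after decreasing $c_*$,
\[
\cz\le(1+2C\delta)(\epsilon+\|\Delta Y_{t_0}\|_m).
\]
Any grid interval $[s,t]$ is a union of at most $1+2(t-s)/h_*$ intervals such as $[t_0,t_1]$. Since $\delta/h_*=c_*^{\alpha-1}\Gamma$, the result follows by iteration.
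\end{proof}

\subsection{Solution theory and continuous dependence}\label{sec:concl}

\begin{lemma}\label{lem:chain}
There is $\vartheta>0$ such that the following holds for all sufficiently small $\tau_0=2^{-k}T$. Consider two sets of data as in Theorem \ref{thm:stab}, with $\varepsilon\le\tau_0^3$. Let each of $Y,\bar Y$ be a solution, or an Euler scheme of mesh at most $\tau_0$, for its data. Then $\max_{t\in\pi_{\tau_0}}\|\Delta Y_t\|_m\les\tau_0^\vartheta$.
\end{lemma}

\begin{proof}
Let $\tau\ge\tau_0$ be a small dyadic mesh. We apply Proposition \ref{prop:comp} on $\pi_\tau$ with
\[
n=2m\log(1/\tau),\qquad\Lambda=\Lambda_n,\qquad\epsilon=\tau^\theta .
\]
Then $\Gamma\les\log(1/\tau)$, so $\tau\le h_*$ when $\tau$ is small.

By Corollary \ref{cor:mom}(ii), each family is $(\Lambda,2\tau^2)$-regular with respect to its own data. If $\bar\rho$ and $\bar R$ are computed with $(F,\X)$ instead of $(\bar F,\bar\X)$, their coefficients change by $O(\varepsilon)$ in $L_m$, by Lemma \ref{lem:jet}. By Markov's inequality, the conditional $L_m$-norm of this change is $\les\tau$ outside an event in $\cff_s$ of probability at most $(\varepsilon/\tau)^m\le\tau^{2m}$. Thus, for $K_1$ large, both families are $(\Lambda,3\tau^2)$-regular with respect to $(F,\X)$. We have $3\tau^2\le\tau\epsilon$ for small $\tau$. Condition \eqref{eq:cell} follows from Corollary \ref{cor:mom}(iii), the Lipschitz property of $b,\sigma$, and $\varepsilon\le\tau^3$. This fixes $K_1$. We conclude that
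\begin{equation}\label{eq:loss}
\|\Delta Y_t\|_m\les\tau^{-C_3(t-s)}\big(\|\Delta Y_s\|_m+\tau^\theta\big),\qquad s\le t\text{ in }\pi_\tau .
\end{equation}

Fix $T_0=2^{-j}T$ with $C_3T_0\le\theta/2$. We show by induction on $i\le2^j$ that $\|\Delta Y_t\|_m\les\tau_0^{\theta2^{-i}}$ for $t\in\pi_{\tau_0}\cap[0,iT_0]$. The case $i=0$ is clear. Given the bound for $i$, choose a dyadic mesh $\tau\ge\tau_0$ comparable to $\tau_0^{2^{-i}}$. For small $\tau_0$ we have $iT_0\in\pi_\tau$, and \eqref{eq:loss} gives $\|\Delta Y_t\|_m\les\tau^{\theta/2}$ on $\pi_\tau\cap[iT_0,(i+1)T_0]$. At the other points of $\pi_{\tau_0}$ in this interval, Corollary \ref{cor:mom}(i) adds an error $\les\tau^\alpha$. This completes the induction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:wp}]
Lemma \ref{lem:chain} with $\varepsilon=0$ gives uniqueness and the rate of convergence. It also shows that $Y_t^\tau-\xi$ is Cauchy in $L_m$ at every dyadic time $t$. By Corollary \ref{cor:mom}(i) and Fatou's lemma, the limit satisfies $\|\delta Y_{s,t}\|_n\le C_n(t-s)^\alpha$ for all $n$. By Kolmogorov's criterion it extends to a continuous adapted process $Y$.

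The processes $\beta,\varsigma$ of the schemes converge to $b_u[Y_u]$ and $\sigma_u[Y_u]$ in $L_m$, uniformly in $u$, and they are bounded in every $L_n$. With Lemma \ref{lem:jet}, it follows that $J^\tau_{s,t}\to J_{s,t}$ in $L_m$ for dyadic $s<t$. By Fatou's lemma, $J_{s,t}$ satisfies \eqref{eq:J} with $\Lambda=C\Lambda_n$.

For general $s<t$, take dyadic $s_k\downarrow s$ and $t_k\to t$. By Definition \ref{def:field}(ii) and Lemma \ref{lem:jet}, $J_{s_k,t_k}\to J_{s,t}$ in $L_m$. Conditioning on $\cff_s$ instead of $\cff_{s_k}$ does not increase the norms in \eqref{eq:J}, so these bounds pass to the limit. Thus $Y$ is a solution. If $r=0$, the bounds are uniform in $n$, and we let $n\to\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:stab}]
We may assume that $\varepsilon>0$ is small. Lemma \ref{lem:chain}, with $\tau_0$ comparable to $\varepsilon^{1/3}$, and the bound on increments give $\sup_t\|\Delta Y_t\|_m\les\varepsilon^{\vartheta'}$ for some $\vartheta'>0$. By Kolmogorov's criterion, the $\frac\alpha2$-H\"older seminorms of $Y$ and $\bar Y$ are bounded in $L_m$. Hence, for every dyadic mesh $\tau$,
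\[
\Big\|\sup_t|\Delta Y_t|\Big\|_m\les\tau^{-1/m}\varepsilon^{\vartheta'}+\tau^{\alpha/2}.
\]
Optimizing in $\tau$ proves the first assertion.

For the second, apply Proposition \ref{prop:comp} with $\Lambda=\Gamma=1$ and $\epsilon=\varepsilon+\tau^\theta$. Its hypotheses follow from Corollary \ref{cor:mom} as before, since $(F,\X)$ is the same for both solutions. Then let $\tau\to0$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

\subsection{Regularity of the vector field}
For $\alpha>\frac13$, examples as in Theorem \ref{thm:sharp}(a) are due to Davie \cite{Dav08}. We combine his idea of a homogeneous vector field with iterated commutator loops, a standard device in rough path theory (see for instance \cite{FO08}).

\begin{proof}[\bf Proof of Theorem \ref{thm:sharp}(a)]
Increasing $\gamma$, we may assume that it is not an integer and that $1/\alpha-1<\gamma<1/\alpha$. In particular $\gamma>N-1\ge1$, so $\Phi$ is defined.

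Let $e_1,e_2$ be the unit segments along the axes of $\R^2$. Define paths by concatenation and reversal: $L_0=e_1$ and $L_{j+1}=e_2L_je_2^{-1}L_j^{-1}$. The loop $L_N$ is an iterated commutator of length $N+1$, so its iterated integrals of orders $1,\dots,N$ vanish. It stays in $\{0\le x^2\le N\}$, and its horizontal pieces lie at integer heights. The number
\[
c=\int_{L_N}(x^2)^{\gamma-1}dx^1
\]
is the $N$-th forward difference of $z^{\gamma-1}$ at $0$. It is nonzero, because the $N$-th derivative of $z^{\gamma-1}$ has a strict sign on $(0,\infty)$. Reversing the loop if necessary, we assume $c>0$.

For $k\ge0$, let stage $k$ consist of $n_k=\lceil2^{k\gamma}/c\rceil$ copies of $2^{-k}L_N$, each run at constant speed in time $2^{-k/\alpha}$. The total time $T=\sum n_k2^{-k/\alpha}$ is finite since $\gamma<1/\alpha$. Arrange the stages on $(0,T]$ so that stage $k+1$ precedes stage $k$, and call the resulting path $X$, with $X_0=0$. Within one loop, the length of $X$ on $[s,t]$ is $\les(t-s)^\alpha$. Complete loops have trivial lift in $G$. Hence the canonical lift of $X$ extends to an $\alpha$-H\"older rough path on $[0,T]$.

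Put $y_t=\exp\big(-\int_t^T(X^2)^{\gamma-1}dX^1\big)$ for $t>0$. Each stage multiplies $y$ by at least $2$, so $0<y_t\le C_02^{-k}$ during stage $k$, for some $C_0$. We set $y_0=0$. Choose $\chi\in C_c^\infty(\R)$ with $\chi(z)=z$ on $[0,C_0]$. Let $\varphi(y^1,y^2)=(y^2)^\gamma\chi(y^1/y^2)$ for $y^2>0$, and $\varphi=0$ otherwise. This function is smooth away from the origin and homogeneous of degree $\gamma$. After a cut-off outside a large ball it belongs to $\C^\gamma$. Both $(0,X^2)$ and $(y,X^2)$ start at $0$ and solve, on $(0,T]$, the ordinary differential equation
\[
dY^1=\varphi(Y^1,Y^2)\,dX^1,\qquad dY^2=dX^2 .
\]

It remains to check \eqref{eq:davie}. For the lift of a Lipschitz path, $\Phi$ is the usual step-$N$ Euler increment. We use the Euler estimate \cite[Corollary 10.15]{FV10}: if $1/\alpha<\gamma'<N+1$ and $f\in\C^{\gamma'-1}$, then solutions driven by a Lipschitz path satisfy $|\delta Y_{s,t}-\Phi_{s,t}(Y_s)|\le C(t-s)^{\alpha\gamma'}$, where $C$ depends on the path only through its $\alpha$-H\"older rough path norm. We apply it with $\gamma'\le\gamma+1$ and $s>0$, and extend it to $s=0$ by continuity.
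\end{proof}

\subsection{Growth and integrability}
Let $d=1$, $W=\R^3$, and
\[
X_t=\sum_{j\ge0}2^{-j\alpha}\sin(2^jt),\qquad0\le t\le1 .
\]
The partial sums $X^{(j)}$ are uniformly $\alpha$-H\"older. We use the geometric lifts, whose coordinates are multiples of powers of the increment. For $\Lambda\in\{1,2,4,\dots\}$, termwise integration gives
\begin{equation}\label{eq:res}
\int_0^t\cos(\Lambda u)\,dX_u=\tfrac12\Lambda^{1-\alpha}t+O(1)
\end{equation}
uniformly in $\Lambda$ and $t$, because a frequency $2^j\ne\Lambda$ contributes $O(2^{-j\alpha})$.

We take $f(y)=(0,0,\cos y^2\tanh y^3)$. The first two components $Y^1$ and $Y^2=\Theta$ will be It\^o processes which do not depend on $Y^3$, with coefficients bounded in every $L_n$. The third equation is
\begin{equation}\label{eq:third}
dY^3_t=\E[\tanh Y^3_t]\,dt+\cos\Theta_t\tanh Y^3_t\,d\X_t,\qquad Y^3_0=0 .
\end{equation}
Its drift is bounded and Lipschitz, and $Y^3=0$ is a solution.

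\begin{lemma}\label{lem:nonuniq}
Let $\Lambda$ be $\cff_0$-measurable, with values in $\{1,2,4,\dots\}$ and finite moments of all orders. Suppose that, for some $a_0<1$ and all large $z$,
\begin{equation}\label{eq:tail}
\P(\Lambda^{1-\alpha}\ge z)\ge\exp(-Cz^{a_0}).
\end{equation}
Suppose that the drift and the squared diffusion coefficient of $\Theta$ are bounded by $2\Lambda$, and that $\E(\cos\Theta_t|\Lambda)=c_0\cos(\Lambda t)$ for some $c_0>0$. Then the system also has a solution with $Y^3\ne0$.
\end{lemma}

\begin{proof}
Put $H_t=X_t\cos\Theta_t-\int_0^tX_u\,d(\cos\Theta_u)$. Define $H^{(j)}=\int_0^\cdot\cos\Theta\,dX^{(j)}$, which converges to $H$ uniformly in probability. By It\^o's formula and \eqref{eq:res},
\begin{equation}\label{eq:H}
\E(H_t^2|\Lambda)\les\Lambda^2,\qquad\E(H_t|\Lambda)=\tfrac{c_0}2\Lambda^{1-\alpha}t+O(1).
\end{equation}

\emph{Step 1: a prescribed drift.} For measurable $\phi\colon[0,1]\to[0,1]$, let $v$ solve
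\[
\dot v_t=\phi_t\big(e^{-2H_t}+v_t^2\big)^{1/2},\qquad v_0=0,
\]
and define $Y^\phi$ by $\sinh Y^\phi=e^Hv$. With $H^{(j)}$ in place of $H$, this formula gives the classical solution of \eqref{eq:third} with driver $X^{(j)}$ and with the drift replaced by $\phi_t$. For these smooth drivers, $J_{s,t}=O((t-s)^{3/2})$ in every $L_n$. So Proposition \ref{prop:apriori} applies to the three-dimensional process, with bounds which are uniform in $j$. The bounds pass to the limit. Hence $Y^\phi$ provides a solution in the sense of Definition \ref{def:sol} whenever $\phi$ is a fixed point of
\[
(\mathcal K\phi)_t=\E\tanh Y_t^\phi .
\]
The map $\mathcal K$ takes values in $[0,1]$, preserves order, and is continuous under pointwise convergence. If $\phi^0\ne0$ and $\mathcal K\phi^0\ge\phi^0$, its iterates therefore increase to a nonzero fixed point.

\emph{Step 2: a subsolution.} Choose $a>0$ with $(a+2)a_0<a$, and let $\phi^0_t=\exp(-t^{-a})\mathbf 1_{t\le t_0}$. For $t\le t_0$ put $\bar H_t=\frac4t\int_{t/4}^{t/2}(H_t-H_s)\,ds$. Since $\dot v\ge\phi^0e^{-H}$, Jensen's inequality gives
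\[
\sinh Y_t^{\phi^0}\ge\int_{t/4}^{t/2}e^{H_t-H_s}\phi^0_s\,ds\ge\frac t4\exp\big(\bar H_t-(4/t)^a\big).
\]
Let $\Omega_t=\{\Lambda^{1-\alpha}\ge t^{-a-2}\}$. On this event and for small $t$, \eqref{eq:H} gives $\E(\bar H_t|\Lambda)\ge\frac{c_0}4\Lambda^{1-\alpha}t$. By the Paley--Zygmund inequality, $\bar H_t$ exceeds half of its conditional mean with conditional probability at least $ct^2\Lambda^{-2\alpha}$. In that case $\bar H_t\ge\frac{c_0}8t^{-a-1}$, so $\sinh Y_t^{\phi^0}\ge1$ for small $t$. By the Cauchy--Schwarz inequality and \eqref{eq:tail},
\[
(\mathcal K\phi^0)_t\ge c't^2\,\E\big[\Lambda^{-2\alpha}\mathbf 1_{\Omega_t}\big]\ge c't^2\frac{\P(\Omega_t)^2}{\E\Lambda^{2\alpha}}\ge c''t^2\exp\big(-2Ct^{-(a+2)a_0}\big).
\]
The constants do not depend on $t_0$. If $t_0$ is small, the right-hand side is at least $\phi_t^0$ for all $t\le t_0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:sharp}(b)]
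Choose $\beta'>0$ with $\beta<\beta'<r(1-\alpha)$. Let $\zeta\ge0$ be $\cff_0$-measurable with $\P(\zeta>z)=\exp(-z^{\beta'})$. The function $\chi(y)=(1+y^2)^{r/4}$ is Lipschitz, since $r\le2$. Let $\Lambda$ be the largest power of $2$ which does not exceed $\chi(\zeta)^2$. Then \eqref{eq:tail} holds with $a_0=\beta'/(r(1-\alpha))$.

If $r=1$, take $\xi=(\Lambda,0,0)$, $dY^1=0$ and $dY^2=Y^1dt$. Then $\Theta_t=\Lambda t$, and Lemma \ref{lem:nonuniq} applies with $c_0=1$.

For general $r$ we produce the oscillation with the diffusion coefficient. Define
\[
\mathsf p(u,y)=1+\tfrac14\cos u\cos y,\qquad
\mathsf a(u,y)=\frac{1+\frac12\sin u\cos y}{\mathsf p(u,y)}\in[\tfrac25,2].
\]
Then $\partial_u\mathsf p=\frac12\partial_y^2(\mathsf a\mathsf p)$. Let $\Theta_0$ be $\cff_0$-measurable and independent of $\zeta$, with density $\mathsf p(0,\cdot)/2\pi$ on $[0,2\pi)$. Let $\Theta$ solve
\[
d\Theta_t=\big(\Lambda\,\mathsf a(\Lambda t,\Theta_t)\big)^{1/2}dB_t .
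\]
Given $\Lambda$, this is a diffusion with smooth periodic coefficients. By the forward equation, the conditional density of $\Theta_t$ modulo $2\pi$ is $\mathsf p(\Lambda t,\cdot)/2\pi$. Hence $\E(\cos\Theta_t|\Lambda)=\frac18\cos(\Lambda t)$.

The progressive process $u_t=(\Lambda\mathsf a(\Lambda t,\Theta_t))^{1/2}/\chi(\zeta)$ is bounded by $\sqrt2$. We take $\xi=(\zeta,\Theta_0,0)$ and
\[
dY^1_t=0,\qquad dY_t^2=\chi(Y_t^1)\,u_t(\omega)\,dB_t .
\]
These coefficients are Lipschitz and satisfy the growth bound. We have $Y^2=\Theta$, and Lemma \ref{lem:nonuniq} applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:sharp}(c)]
We may assume $r<2$. Take $T=2$ and $\xi=(0,\Theta_0,0)$. On $[0,1]$ let $X$ be constant, keep $Y^2$ and $Y^3$ constant, and let $dY^1=\chi(Y^1)\,dB$. The process $U=\int_0^{Y^1}dy/\chi(y)$ satisfies $dU=dB-\frac12\chi'(Y^1)\,dt$, so $U_1\ge B_1-C$. Since $|U|\les1+|Y^1|^{1-r/2}$, the variable $\zeta=Y_1^1$ satisfies
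\[
\P(\zeta\ge z)\ge\exp(-Cz^{2-r})\qquad\text{for large }z.
\]
It has all moments and is independent of $\Theta_0$. On $[1,2]$ we run the preceding construction with this $\zeta$, shifted in time. Now \eqref{eq:tail} holds with $a_0=(2-r)/(r(1-\alpha))$, which is less than $1$ precisely when $r>2/(2-\alpha)$.
\end{proof}

\end{document}
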